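\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wti}{\widetilde}
\newcommand{\hatt}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\sac}{\sigma_{\rm ac}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
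\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Scalar Spectral Theory and Strongly Singular Potentials]{On the Scope
of Scalar Spectral Theory for Schr\"odinger Operators with Strongly Singular
Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Schr\"odinger operators admit a scalar eigenfunction
expansion of the type obtained by Gesztesy and Zinchenko, and which spectral
measures such expansions produce. First, we extend their theorem to arbitrary
locally integrable potentials and give necessary and sufficient conditions
for an expansion in one solution that is analytic, continuously
differentiable, or the boundary value of an analytic function in the spectral
parameter. Second, we show that a Borel measure $\rho$ is the spectral measure
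of a strongly singular half-line Schr\"odinger operator if and only if
$\dist(\la,\supp\rho)=o(\la^{1/2})$ as $\la\to+\infty$. The potential can
moreover be prescribed near the singular endpoint, and we characterize the
singularities for which every such measure occurs. They include the Bessel
singularities, all higher inverse powers, and $e^{1/x}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the domain and the range of the scalar spectral theory
developed by Gesztesy and Zinchenko \cite{GZ06} for
\begin{equation}
\tau=-\frac{d^2}{dx^2}+V(x),\quad V\in L^1_{\rm loc}((a,\infty);dx),\quad
V\text{ real-valued},
\end{equation}
with $V$ strongly singular at $a$. Their main result
\cite[Theorems 3.5, 3.6]{GZ06} assumes that $\tau u=zu$ has a solution
$\wti\phi(z,\cdot)$ that is square integrable near $a$, analytic for $z$ near
$\bbR$, and real for real $z$. It states that Stieltjes inversion of an
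associated Weyl--Titchmarsh coefficient $\wti m$ yields a measure $\wti\rho$,
and that $f\mapsto\int dx\,\wti\phi(\cdot,x)f(x)$ is a unitary map onto
$L^2(\bbR;d\wti\rho)$ diagonalizing the operator $H$.

The subject goes back to Kodaira \cite{Ko49}. Kostenko, Sakhnovich, and Teschl
\cite{KST12} brought it into its present form, with entire solutions on
arbitrary intervals; see also \cite{EGNT13}, \cite{FL10}. Let $H_-$ and $H_+$
be the restrictions of $H$ to the left and right of an interior point. The
standing assumption of this theory is equivalent to $\sess(H_-)=\emptyset$.
Beyond that assumption one has the criterion of Kac \cite{Ka62} and Gilbert
\cite{Gi98} for simplicity of the spectrum, and Gilbert's study of
eigenfunction expansions \cite{Gi13}. Entire changes of the fundamental system
were considered by Sait\=o \cite{Sa65}. On the inverse side, uniqueness
theorems under growth conditions on $\wti\phi$ were proved in \cite{KST12} and
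by Eckhardt \cite{Ec14}, who also gave an example of nonuniqueness with
discrete spectrum. The spectral measures have been characterized for a regular
endpoint with the standard normalization \cite{GL51}, and by Langer and
Woracek \cite{LW15} for a class of canonical systems whose measures have power
growth. We are not aware of a description of the measures arising under the
hypotheses of \cite{GZ06} or \cite{KST12}.

In Section \ref{s2} we drop the assumption $\sess(H_-)=\emptyset$. It suffices
that the \emph{second} solution $\wti\theta$ be analytic across $\bbR$, and
this can always be arranged. The resulting Theorem \ref{t2.5} holds for every
potential and contains the theorem of \cite{GZ06}. We then show in Theorem
\ref{t2.6}, without assuming any square integrability, that $H$ is
diagonalized by a single family of solutions of the kind listed on the left
exactly under the condition on the right:
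\begin{center}
\begin{tabular}{l|l}
analytic near $\bbR$ & $\sess(H_-)=\emptyset$ or $\sess(H_+)=\emptyset$\\
continuously differentiable, nowhere trivial &
$\sess(H_-)\cap\sess(H_+)=\emptyset$\\
boundary values of a family analytic in $\bbC_+$ &
$\sac(H_-)=\emptyset$ or $\sac(H_+)=\emptyset$.
\end{tabular}
\end{center}

Section \ref{s3} contains our main result, Theorem \ref{t3.8}. The measures
produced by the theorem of \cite{GZ06} are precisely those satisfying
\begin{equation}\label{1.2}
\dist(\la,\supp\rho)=o(\la^{1/2})\quad\text{as }\la\to+\infty.
\end{equation}
There is no condition on the growth of $\rho$, on its spectral type, or on its
negative part. All of these measures already occur for potentials that
coincide near $a$ with a given potential $V_0$, if and only if $V_0$ is
nontrapping in the sense of Definition \ref{d3.2}. Thus the freedom of
normalization noted in \cite[Remark 4.4]{GZ06} is so large that no
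coefficient $\wti m$ by itself determines the potential, or even its
singularity. As a by-product we find all self-adjoint operators that are
unitarily equivalent to a regular half-line Schr\"odinger operator. Section
\ref{s4} contains examples, and Appendix \ref{sA} states some classical
theorems used in the proofs.

Borel measures are always finite on compact sets. An entire function is called
real if it is real on $\bbR$, and $|\cdot|$ also denotes Lebesgue measure.

\section{Scalar Spectral Theory for Arbitrary Potentials}\label{s2}

Throughout this section we make only the following assumption.

\begin{hypothesis}\label{h2.1}
Let $-\infty\le a<b\le\infty$, let $V\in L^1_{\rm loc}((a,b);dx)$ be
real-valued, and let $H$ be a self-adjoint realization of $\tau$ in
$L^2((a,b);dx)$, with separated boundary conditions if any are required.
\end{hypothesis}

We first recall the matrix theory (cf.\ \cite[Sect.\ 2]{GZ06},
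\cite[Ch.\ 9]{Te14}). Fix $x_0\in(a,b)$, and let $H_-$ and $H_+$ be the
restrictions of $H$ to $(a,x_0)$ and $(x_0,b)$ with a Dirichlet condition at
$x_0$. For solutions $u,v$ of $\tau u=zu$ write
\[
[u]=\begin{pmatrix}u(x_0)\\u'(x_0)\end{pmatrix},\quad
\cJ=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
W(u,v)=uv'-u'v=(\cJ[u])^\top[v].
\]
Regularity and limits of a family of solutions always refer to $[u]$. Let
$\theta_\alpha(z,\cdot)$, $\alpha\in[0,\pi)$, be the solution with
$[\theta_\alpha]=(\cos\alpha,\sin\alpha)^\top$.

For $z\notin\bbR$, let $\psi_-$ and $\psi_+$ be the solutions that lie in
$\dom(H)$ near $a$ and $b$, respectively, normalized by
$[\psi_\pm]=v_\pm=(1,m_\pm)^\top$. Denote by $\ell_\pm(z)$ the line
$\bbC v_\pm(z)$. The functions $\pm m_\pm$ are Herglotz, and
$\la\notin\sess(H_\pm)$ if and only if $m_\pm$ is meromorphic near $\la$. Let
$A_\pm\subset\bbR$ be the set where $m_\pm$ has a finite nonreal nontangential
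limit from $\bbC_+$. Then $\sac(H_\pm)=\emptyset$ if and only if $|A_\pm|=0$.

The Weyl--Titchmarsh matrix $M$ is the symmetric Herglotz matrix given by
either of the formulas
\begin{equation}\label{2.1}
M(z)\pm\tfrac12\cJ=\frac{v_\mp(z)v_\pm(z)^\top}{m_-(z)-m_+(z)}.
\end{equation}
A computation gives
\begin{equation}\label{2.2}
\Im M=\frac{\Im(m_+)\Re(v_-v_-^*)-\Im(m_-)\Re(v_+v_+^*)}{|m_--m_+|^2},
\end{equation}
with real parts taken entrywise. Let $\Omega$ be the matrix measure of $M$,
put $\omega=\tr\Omega$, and write $d\Omega=P\,d\omega$. For each bounded open
interval $I$,
\begin{equation}\label{2.3}
M(z)=M_I(z)+\int_I\frac{d\Omega(t)}{t-z},
\end{equation}
where $M_I$ is analytic across $I$ and real on $I$. The map
$f\mapsto\mathbf f=\int dx\,(\theta_0,\theta_{\pi/2})^\top f$, defined for
compactly supported $f$, extends to a unitary map onto $L^2(\bbR;d\Omega)$
that diagonalizes $H$. In particular, $\omega$ and the spectral projections
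$E_H(\cdot)$ have the same null sets.

\begin{definition}
Let $\Lambda\subset\bbR$ be a Borel set, $\rho$ a Borel measure, and
$\phi(\la,\cdot)$ a measurable family of solutions of $\tau u=\la u$,
nontrivial for $\rho$-a.e.\ $\la\in\Lambda$. For compactly supported $f$ put
$\hatt f(\la)=\int_a^b dx\,\phi(\la,x)f(x)$. We call $(\phi,\rho)$ a
\emph{scalar expansion of $H$ on $\Lambda$} if $f\mapsto\hatt f$ extends to a
partial isometry $U$ with initial space $\ran E_H(\Lambda)$ and final space
$L^2(\Lambda;d\rho)$, and $UF(H)f=F\,Uf$ for all bounded Borel functions $F$.
If $\Lambda=\bbR$, we omit it.
\end{definition}

\begin{lemma}\label{l2.3}
The pair $(\phi,\rho)$ is a scalar expansion on $\Lambda$ if and only if
$d\Omega=\ol{[\phi]}\,[\phi]^\top d\rho$ on $\Lambda$.
\end{lemma}
\begin{proof}
One has $\hatt f=[\phi]^\top\mathbf f$. If the identity holds, then
$\mathbf h\mapsto[\phi]^\top\mathbf h$ is an isometry of
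$L^2(\Lambda;d\Omega)$ into $L^2(\Lambda;d\rho)$. It is onto, since it maps
$h\ol{[\phi]}/|[\phi]|^2$ to $h$. Conversely, a scalar expansion satisfies
$\mathbf f^*d\Omega\,\mathbf g=\mathbf f^*\ol{[\phi]}[\phi]^\top\mathbf g\,
d\rho$ on $\Lambda$, both sides being $d(f,E_H g)$. Near any given point there
are two compactly supported functions whose transforms $\mathbf f$ are
linearly independent, and the identity follows.
\end{proof}

The next lemma is essentially the theorem of Kac and Gilbert \cite{Ka62},
\cite{Gi98}. For the use of Poltoratski's theorem in this context compare
\cite{SW14}.

\begin{lemma}\label{l2.4}
On $A_-$, the measure $\omega$ is equivalent to Lebesgue measure. For
$\omega$-a.e.\ $\la\notin A_-$ there is a real unit vector $e(\la)$ such that
$P(\la)=e(\la)e(\la)^\top$ and $\ell_-(z)\to\bbC e(\la)$ as $z\to\la$
nontangentially. The same holds for $A_+$ and $\ell_+$.
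\end{lemma}
\begin{proof}
Lebesgue almost everywhere, $m_-$ and $m_+$ have finite and distinct limits,
and $d\Omega_{\rm ac}=\pi^{-1}\Im M(\la+i0)\,d\la$. For $\omega_{\rm ac}$ the
claims therefore follow from \eqref{2.2}. By \eqref{2.3} and Theorem
\ref{tA.1}\,$(i)$, at $\omega_{\rm s}$-a.e.\ $\la$ one has $|\tr M|\to\infty$
and $M/\tr M\to P(\la)$ nontangentially. Hence $(M+\frac12\cJ)/\tr M$ also
tends to $P(\la)\neq0$. By \eqref{2.1} these matrices have rank one and range
$\ell_-(z)$. Thus $P(\la)$ has rank one and $\ell_-(z)\to\ran P(\la)$. This
line is real, so that $\omega_{\rm s}(A_-)=0$.
\end{proof}

Let $\cO$ be a connected open neighborhood of $\bbR$. Let
$\wti\theta(z,\cdot)$ be a solution that is analytic in $\cO$ and real for
real $z$, and let $\wti\phi(z,\cdot)$, $z\in\cO\backslash\bbR$, be a multiple
of $\psi_-(z,\cdot)$ such that
\begin{equation}\label{2.4}
W\big(\wti\theta(z,\cdot),\wti\phi(z,\cdot)\big)=1.
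\end{equation}
Such pairs exist for every potential: one can take $\cO=\bbC$ and
$\wti\theta=\theta_\alpha$, because $m_-(z)$ is nonreal. As in \cite{GZ06},
define $\wti m(z)$ by requiring that $\wti\theta+\wti m\wti\phi$ be a multiple
of $\psi_+$. Let $\Lambda$ be the set of $\la\in\bbR$ at which $\wti\phi$ has
a finite real nontangential limit, denoted by $\wti\phi(\la,\cdot)$. Let $Z$
be the set at which $|[\wti\phi]|\to\infty$ nontangentially.

\begin{theorem}\label{t2.5}
Assume Hypothesis \ref{h2.1}.\\
$(i)$ The formula
\begin{equation}\label{2.5}
\wti\rho((\la_1,\la_2])=\lim_{\delta\downarrow0}\lim_{\ve\downarrow0}
\frac1\pi\int_{\la_1+\delta}^{\la_2+\delta}d\la\,\Im\wti m(\la+i\ve)
\end{equation}
defines a Borel measure, and $(\wti\phi,\wti\rho)$ is a scalar expansion of
$H$ on $\Lambda$.\\
$(ii)$ The expansion is complete, that is, $E_H(\Lambda)=I$, if and only if
$\sac(H_-)=\emptyset$ and $E_H(Z)=0$.\\
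$(iii)$ If $\wti\theta=\theta_\alpha$, then $\wti m$ is a Herglotz function,
and $E_H(Z)=0$ for all but countably many $\alpha$.
\end{theorem}
\begin{proof}
Put $\xi=\cJ[\wti\theta]$. Then \eqref{2.4} and
$W(\wti\theta+\wti m\wti\phi,\psi_+)=0$ give
\[
[\wti\phi]=\frac{v_-}{\xi^\top v_-},\qquad
\wti m=\frac{(\xi^\top v_-)(\xi^\top v_+)}{m_--m_+}=\xi^\top M\xi.
\]
Let $d\wti\rho=\xi^\top d\Omega\,\xi$. Since $\xi$ is analytic and real on
$\bbR$, \eqref{2.3} shows that
\begin{equation}\label{2.6}
\wti m(z)-\int_I\frac{d\wti\rho(t)}{t-z}\ \text{ is analytic across $I$ and
real on $I$.}
\end{equation}
This proves \eqref{2.5}.

A finite limit of $[\wti\phi]$ is nonzero by \eqref{2.4}, so
$\Lambda\cap A_-=\emptyset$. By Lemma \ref{l2.4}, one of two cases occurs for
$\omega$-a.e.\ $\la\notin A_-$. Either $\xi^\top e=0$, and then $\la\in Z$; or
$\xi^\top e\neq0$, and then $\la\in\Lambda$ and $[\wti\phi]=e/(\xi^\top e)$.
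Hence $[\wti\phi][\wti\phi]^\top d\wti\rho=ee^\top d\omega=d\Omega$ on
$\Lambda$, and Lemma \ref{l2.3} yields $(i)$. Moreover,
$\bbR\backslash\Lambda$ equals $A_-\cup Z$ up to an $\omega$-null set, which
yields $(ii)$.

In $(iii)$, $\xi$ is a constant real vector, so $\wti m$ is Herglotz. On $Z$
one has $\ell_-(z)\to\bbC[\theta_\alpha]$. The sets $Z$ belonging to different
$\alpha$ are therefore disjoint, and only countably many of them have positive
$\omega$-measure.
\end{proof}

In the setting of \cite{GZ06} and \cite{KST12}, $\wti\phi$ is analytic across
$\bbR$, so $\Lambda=\bbR$ and item $(i)$ is their theorem. We now determine
when each kind of scalar expansion exists.

\begin{theorem}\label{t2.6}
Assume Hypothesis \ref{h2.1}.\\
$(i)$ $H$ has a scalar expansion $(\phi,\rho)$ with $\phi$ analytic near
$\bbR$ if and only if $\sess(H_-)=\emptyset$ or $\sess(H_+)=\emptyset$.\\
$(ii)$ $H$ has one with $[\phi]$ continuously differentiable and nowhere zero
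on $\bbR$ if and only if $\sess(H_-)\cap\sess(H_+)=\emptyset$. In this case
$[\phi]$ can be chosen real and $C^\infty$.\\
$(iii)$ $H$ has one in which $\phi$ is $\rho$-a.e.\ the nontangential limit of
a family of solutions analytic in $\bbC_+$ if and only if
$\sac(H_-)=\emptyset$ or $\sac(H_+)=\emptyset$.
\end{theorem}
\begin{proof}
$(i)$ Sufficiency is \cite[Lemma 2.2, Theorem 3.4]{KST12}. For necessity, put
$\xi=\cJ[\phi]$. Lemma \ref{l2.3} gives $d\Omega\,\xi=0$, and hence
\begin{equation}\label{2.7}
M(z)\xi(z)=M_I(z)\xi(z)+\int_I d\Omega(t)\,\frac{\xi(z)-\xi(t)}{t-z}.
\end{equation}
Thus $y_\mp=(M\pm\frac12\cJ)\xi$ are analytic in a connected neighborhood of
$\bbR$. By \eqref{2.1}, $y_\mp(z)$ is a multiple of $v_\mp(z)$ for nonreal
$z$. Since $y_--y_+=\cJ\xi\not\equiv0$, one of $y_\mp$ does not vanish
identically. The quotient of its components is $m_\mp$, which is therefore
meromorphic near $\bbR$.

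$(ii)$ For necessity, extend $\xi=\cJ[\phi]$ to $\bbC$ by
$\xi(\la+i\ve)=\xi(\la)+i\ve\xi'(\la)$. Then \eqref{2.7} still holds, and for
$z=\la+i\ve$,
\[
\frac{\xi(z)-\xi(t)}{t-z}=-\xi'(\la)
-\frac{\xi(t)-\xi(\la)-(t-\la)\xi'(\la)}{t-z}.
\]
The last quotient is bounded by the local modulus of continuity of $\xi'$ at
$|t-\la|$, so it extends continuously to all $(t,z)\in\bbR\times\bbC$. Hence
$y_\mp$ are continuous across $\bbR$. At any $\la_0\in\bbR$ one of them, say
$y_-$, is nonzero. Then $m_-$ or $1/m_-$ is continuous across $\bbR$ near
$\la_0$, and so analytic there by Morera's theorem. Thus
$\la_0\notin\sess(H_-)$.

For sufficiency, choose disjoint closed sets $K_\pm$, each a locally finite
union of intervals, containing $\sess(H_\pm)$ in their interiors. Since
$\sess(H)=\sess(H_-)\cup\sess(H_+)$, the set
$D=\sigma(H)\backslash(K_-\cup K_+)$ has no finite accumulation point. The
line $\ell_\pm(\la)$ is real and depends analytically on
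$\la\notin\sess(H_\pm)$. By interpolating angles one finds a $C^\infty$ real
unit vector $[\phi]$ on $\bbR$ that spans $\ell_-$ on $K_+\cup D$ and $\ell_+$
on $K_-$. By Lemmas \ref{l2.3} and \ref{l2.4}, $(\phi,\omega)$ is a scalar
expansion.

$(iii)$ Sufficiency follows from Theorem \ref{t2.5} and its mirror image.
Suppose that such an expansion exists and that $|A_-|,|A_+|>0$. By Lemma
\ref{l2.3}, $\omega\ll\rho$, and $P$ has rank one and range $\bbC[\phi]$
$\omega$-a.e. On $A_-\cap A_+$ the boundary value of \eqref{2.2} has rank two,
so $|A_-\cap A_+|=0$. By Lemma \ref{l2.4}, $W(\phi,\psi_-)$ then has
nontangential limit zero Lebesgue a.e.\ on $A_+$. Theorem \ref{tA.1}\,$(ii)$
gives $W(\phi,\psi_-)\equiv0$. In the same way $W(\phi,\psi_+)\equiv0$. Hence
$\phi\equiv0$, a contradiction.
\end{proof}

In $(ii)$, continuous differentiability cannot be weakened to local Lipschitz
continuity; see Example \ref{e4.3}.

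\section{The Spectral Measures of Strongly Singular Potentials}\label{s3}

We now return to the setting of \cite{GZ06} and determine all spectral
measures, with the singularity prescribed.

\begin{hypothesis}\label{h3.1}
Assume Hypothesis \ref{h2.1} with $(a,b)=(0,\infty)$. Suppose that $\tau$ is
in the limit point case at $\infty$ and that $\sess(H_-)=\emptyset$.
\end{hypothesis}

If $\tau$ is also in the limit point case at $0$, this is
\cite[Hypothesis 3.1]{GZ06}. We allow a regular or limit circle endpoint $0$
as well, with a fixed boundary condition. By \cite[Sects.\ 2, 3]{KST12} there
is a real entire solution $\wti\phi(z,\cdot)$ that is nontrivial and lies in
$\dom(H)$ near $0$ for every $z$. We call it an \emph{entire Weyl solution}.
It is unique up to a real entire factor without zeros, and there is a real
entire $\wti\theta$ satisfying \eqref{2.4}. The \emph{spectral measure} of
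$(V,\wti\phi)$ is the measure \eqref{2.5}. It is characterized by
$d(f,E_Hf)=|\hatt f|^2d\wti\rho$ for all $f$ of bounded support. Replacing
$\wti\phi$ by $e^{g/2}\wti\phi$ replaces $\wti\rho$ by $e^{-g}\wti\rho$.

\begin{definition}\label{d3.2}
A closed set $S\subset\bbR$ is \emph{admissible} if
$\dist(\la,S)=o(\la^{1/2})$ as $\la\to+\infty$. A potential satisfying
Hypothesis \ref{h3.1} is \emph{nontrapping} if $H_-$ is bounded from below and
there are $c_1,\delta>0$ such that, for all large $\la$,
\begin{equation}\label{3.1}
\|(\tau-\la)f\|\ge\delta\la^{1/2}\|f\|\quad\text{for all $f\in\dom(H)$
vanishing on $[c_1,\infty)$.}
\end{equation}
\end{definition}

This property depends only on the potential near $0$ and on the boundary
condition there, if any.

Until Theorem \ref{t3.8} we fix a nontrapping potential $V_0$, with an entire
Weyl solution $\phi_0$. Given $\rho$ with admissible support, we shall find
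$c>0$ and a real entire $g$ such that $e^g\rho$ satisfies the Parseval
identity of $\phi_0$ exactly on $(0,c)$, and up to a regular kernel on every
longer interval. The Gelfand--Levitan equation will then continue $V_0$ beyond
$c$.

Dilations of $x$ and shifts of the energy preserve Definition \ref{d3.2}. We
may therefore assume that $c_1=2$ and that the eigenvalues $t_1<t_2<\cdots$ on
$(0,1)$ with a Neumann condition at $1$ are positive. Put
\[
J(k)=e^{ik}\big(\phi_0'(k^2,1)-ik\phi_0(k^2,1)\big).
\]
Apply \eqref{3.1} to $f=\chi\phi_0(k^2,\cdot)$, where $\chi$ is smooth,
$\chi=1$ on $(0,1]$, and $\chi=0$ on $[2,\infty)$. By Gronwall's inequality,
$|\phi_0'|+k|\phi_0|\le C|J(k)|$ on $[1,2]$ for $k\ge1$. Hence
\begin{equation}\label{3.2}
k\|\phi_0(k^2,\cdot)\|_{L^2(0,1)}\le C|J(k)|\quad\text{for large $k>0$.}
\end{equation}

Now redefine $V_0$ to be $0$ on $(1,\infty)$. From here on $\tau_0$, $H_0$,
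$\phi_0$, the transform $\hatt f$, and the spectral measure $\rho_0$ refer to
this potential. Let $\psi(k,x)$ be the solution of $\tau_0\psi=k^2\psi$ equal
to $e^{ikx}$ for $x\ge1$. Then $J=W(\psi,\phi_0)$ and
\begin{equation}\label{3.3}
2ik\,\phi_0(k^2,x)=J(-k)\psi(k,x)-J(k)\psi(-k,x).
\end{equation}
For each $R>0$, the usual Volterra equation shows that $e^{-ikx}\psi(k,x)$ is
bounded for $x\ge R$, $\Im k\ge0$, and tends to $1$ uniformly there as
$|k|\to\infty$.

\begin{lemma}\label{l3.3}
$(i)$ There is $\eta\in(0,1/2]$ such that $J$ has no zeros in
$\Im k\ge-\eta$, and $J(-k)/J(k)$ is bounded for $|\Im k|\le\eta$.\\
$(ii)$ One can choose $\phi_0$ such that $J$ is of exponential type.\\
$(iii)$ $\rho_0$ is the image of $2k^2\pi^{-1}|J(k)|^{-2}dk$, $k>0$, under
$k\mapsto k^2$.\\
$(iv)$ For each $R>0$, the function
$Y_R(k)=ke^{ikR}J(k)^{-1}\phi_0(k^2,\cdot)$, with values in $L^2(0,R)$, is
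bounded for $\Im k\ge0$.
\end{lemma}
\begin{proof}
The Neumann $m$-function of $(0,1)$ has the representation
\begin{equation}\label{3.4}
N(z)=\frac{\phi_0(z,1)}{\phi_0'(z,1)}=\sum_j\frac{\gamma_j}{t_j-z},\qquad
\gamma_j>0,\quad\sum_j\frac{\gamma_j}{t_j}<\infty
\end{equation}
(cf.\ \cite[Sect.\ 2]{GZ06}). As $t_j>0$, $kN(k^2)$ is a Herglotz function of
$k$. Consequently $J$ has no zeros in $\Im k\ge0$, and
\[
\Theta(k)=e^{2ik}\frac{J(-k)}{J(k)}=\frac{1+ikN(k^2)}{1-ikN(k^2)}
\]
is a meromorphic inner function in $\bbC_+$, real on the imaginary axis.

The Lagrange identity
$\Im(z)\|\phi_0(z,\cdot)\|^2_{L^2(0,1)}=\Im\big(\phi_0(z,1)
\ol{\phi_0'(z,1)}\big)$ shows that $\phi_0$ is locally bounded, and hence
entire, as a function with values in $L^2(0,1)$. In terms of $\Theta$ it reads
\begin{equation}\label{3.5}
4\|Y_1(k)\|^2=\frac{1-|\Theta(k)|^2}{2\Im k}-\frac{\Im\Theta(k)}{\Re k}.
\end{equation}
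As $\Im k\downarrow0$, the first quotient tends to $|\Theta'(k)|$. By
\eqref{3.2}, $|\Theta'|\le B$ on $\bbR$ for some $B\ge1$. Factor $\Theta$ into
$e^{idk}$, $d\ge0$, and a Blaschke product with zeros $\zeta_j$. Then
\[
|\Theta'(k)|\le d+\sum_j\frac{2\Im\zeta_j}{|k-\ol{\zeta_j}|^2}
\le|\Theta'(\Re k)|\le B,\quad k\in\bbC_+.
\]
Thus $|\Theta|\ge1/2$ for $0\le\Im k\le\eta=1/(2B)$. Together with
$\Theta(-k)=1/\Theta(k)$, this proves $(i)$.

On $\bbR$ the argument of $\Theta$ increases strictly, at a rate at most $B$,
and $\Theta(t_j^{1/2})=-1$. Hence $t_{j+1}^{1/2}-t_j^{1/2}\ge2\pi/B$. We may
thus normalize $\phi_0$ by $\phi_0'(z,1)=\prod_j(1-z/t_j)$. By \eqref{3.4},
both $\phi_0(z,1)$ and $\phi_0'(z,1)$ are then
$O\big(\prod_j(1+|z|/t_j)\big)$, which proves $(ii)$.

For $(iii)$ take $x_0=1$, so that $m_+=ik$. The entries of $M$ are entire
functions of $k$ divided by $J(k)$, and they are real for $k^2<0$. So $\Omega$
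is absolutely continuous and carried by $[0,\infty)$. For $k>0$ one has
$\Im M_{0,0}=k\phi_0(k^2,1)^2|J(k)|^{-2}$, and Lemma \ref{l2.3} gives $(iii)$.

The right-hand side of \eqref{3.5} is at most $2B$, which is $(iv)$ for $R=1$.
The case $R>1$ follows from \eqref{3.3}. Let $R<1$ and $\kappa>0$. For $x<y$,
the kernel of $(H_0+\kappa^2)^{-1}$ is
$\phi_0(-\kappa^2,x)\psi(i\kappa,y)/J(i\kappa)$. Since $H_0\ge0$,
\[
\|\phi_0(-\kappa^2,\cdot)\|_{L^2(0,R)}\,
\|\psi(i\kappa,\cdot)\|_{L^2(R,\infty)}\le\kappa^{-2}|J(i\kappa)|.
\]
The second norm is asymptotic to $(2\kappa)^{-1/2}e^{-\kappa R}$, so $Y_R$ is
bounded on the positive imaginary axis. Also
$\|Y_R(k)\|\le e^{\Im k}\|Y_1(k)\|$. The Phragm\'en--Lindel\"of principle in
the two quadrants completes the proof.
\end{proof}

We fix $\phi_0$ as in $(ii)$ and write $H^p$ for the Hardy spaces of $\bbC_+$.
For $R\ge0$, let $X_R$ be the real vector space of real entire functions $G$
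such that
\[
e^{2ikR}k^2G(k^2)J(k)^{-2}\in H^1.
\]
These spaces increase with $R$. For $1\le L\le\infty$ put
$w_L(\la)=(1+|\la|/L^2)^{-3}$, so that $w_\infty=1$, and define
\begin{gather*}
G^\flat(k)=\frac{2k^2G(k^2)}{\pi J(k)J(-k)},\qquad
G^*(k)=\max_{|\zeta-k|\le\eta/2}|G^\flat(\zeta)|,\\
\|G\|_L=\int_0^\infty dk\,|G^\flat(k)|w_L(k^2)=\int d\rho_0\,|G|w_L.
\end{gather*}
Estimate \eqref{3.6} below is of the type known for model spaces of inner
functions with bounded derivative (cf.\ \cite{Dy94}).

\begin{lemma}\label{l3.4}
If $f\in L^2(0,R)$ is real-valued, then $\hatt f^{\,2}\in X_R$. For $G\in X_R$
one has, with $C_R$ independent of $G$ and $L$,
\begin{gather}
\sup_{k\ge0}G^*(k)w_L(k^2)+\int_0^\infty dk\,G^*(k)w_L(k^2)\le C_R\|G\|_L,
\label{3.6}\\
|G(z)|\le C_R\exp\big(C_R|z|^{1/2}\big)\|G\|_L,\quad z\in\bbC.\label{3.7}
\end{gather}
\end{lemma}
\begin{proof}
The function $ke^{ikR}\hatt f(k^2)/J(k)$ is bounded in $\bbC_+$ by Lemma
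\ref{l3.3}\,$(iv)$, and square integrable on $\bbR$ by Parseval's identity. So
it lies in $H^2$, and its square lies in $H^1$.

For $G\in X_R$, the function
\begin{equation}\label{3.8}
u(k)=e^{2ikR}k^2G(k^2)J(k)^{-2}(1-ik/L)^{-6}
\end{equation}
lies in $H^1$, with norm $\pi\|G\|_L$. By Lemma \ref{l3.3}\,$(i)$,
$|G^\flat(k)|w_L((\Re k)^2)\le C_R|u(k)|$ for $0\le\Im k\le\eta$. As $G^\flat$
is even, the area integral of the left-hand side over $|\Im k|\le\eta$ is at
most $C_R\|G\|_L$. The mean value inequality on disks of radius $\eta/2$ now
gives \eqref{3.6}. For \eqref{3.7}, write $z=k^2$ with $\Im k\ge0$. By the
maximum principle we may assume $|k|\ge1$. Use Lemma \ref{l3.3}\,$(ii)$
together with \eqref{3.6} if $\Im k\le\eta/2$, and together with
$|u(k)|\le C\|u\|_{H^1}/\Im k$ otherwise.
\end{proof}

The next lemma will allow us to remove all spectrum from a bounded set by
shortening the interval.

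\begin{lemma}\label{l3.5}
If $G_n\in X_{1/n}$ and $\|G_n\|_n\le1$, $n\in\bbN$, then $G_n\to0$ locally
uniformly in $\bbC$.
\end{lemma}
\begin{proof}
By \eqref{3.7} with $R=1$, the $G_n$ form a normal family. Let $G$ be a limit
point and suppose $G\not\equiv0$. Fatou's lemma on horizontal lines, applied
to \eqref{3.8} with $R=1/n$ and $L=n$, shows that
$u(k)=k^2G(k^2)J(k)^{-2}$ lies in $H^1$. By \eqref{3.6} with $L=\infty$ and
Lemma \ref{l3.3}\,$(i)$, $u$ is bounded for $\Im k\ge-\eta/2$.

We claim that there is an entire $\Phi\not\equiv0$ such that
\[
v(k)=k\Phi(k^2)/J(k)\in H^2.
\]
If $G$ has finitely many zeros, write $G=q\Phi^2$ with a polynomial $q$. Then
$|v|^2\le C|u|$ outside a bounded set, and the claim follows. Otherwise write
$G=q\Psi$, with $q$ a polynomial of degree $6$ and $\Psi$ entire. Theorem
\ref{tA.1}\,$(iv)$ with $\varphi=\ln|\Psi|$ provides an entire
$\Phi\not\equiv0$ such that $|\Phi|^2|\Psi|^{-1}(1+|z|^2)^{-3}$ is integrable
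over $\bbC$. For large $|k|$ with $\Im k\ge-\eta/2$,
\[
|v(k)|^2\le C|k|^{-12}|\Phi(k^2)|^2|\Psi(k^2)|^{-1}.
\]
The substitution $z=k^2$ shows that $|kv(k)|^2$ is integrable over this
half-plane. By the mean value inequality, $v(k)=O(1/|k|)$ for $\Im k\ge0$, and
the claim follows again.

In particular, $\Phi\in L^2(\bbR;d\rho_0)$. Let $f\in\dom(H_0)$ have compact
support in $(0,\infty)$, and put $\check f(k)=\int dx\,\psi(k,x)f(x)$. Both
$\check f$ and $k^2\check f=(\tau_0f)\check{\ }$ are bounded in $\bbC_+$, so
$\check f\in H^2$. By \eqref{3.3} and Lemma \ref{l3.3}\,$(iii)$,
\[
\int d\rho_0\,\Phi\hatt f=\frac1{\pi i}\int_\bbR dk\,v(k)\check f(k)=0,
\]
because $v\check f\in H^1$. Such $\hatt f$ are dense in $L^2(\bbR;d\rho_0)$.
Hence $\Phi=0$ on $(0,\infty)$, a contradiction.
\end{proof}

We next move $\rho_0$ onto a given admissible set. The gaps of the set may
close arbitrarily slowly on the scale $\la^{1/2}$, so we glue together
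quadrature formulas that are exact.

\begin{lemma}\label{l3.6}
Let $S$ be admissible. There are $n\in\bbN$ and a Borel measure $\mu$ with
support in $S\cap[1,\infty)$ such that, with $c=1/n$ and $w=w_n$, the
following hold.\\
$(i)$ For each $R>0$ one has $X_R\subset L^1(\bbR;d\mu)$, and there is a real
signed measure $\beta_R$ on $[0,\infty)$ such that
\begin{gather}
\int d\mu\,G=\int d\rho_0\,G+\int d\beta_R\,G,\quad G\in X_R,\label{3.9}\\
\int(d|\beta_R|+w\,d\mu)(\la)\,(1+\la^2)\|\phi_0(\la,\cdot)\|^2_{L^2(0,R)}
<\infty.\label{3.10}
\end{gather}
$(ii)$ There is a real Borel function $h_0$ with $|h_0|\le w/4$ such that
$\int d\mu\,(1-h_0)G=\int d\rho_0\,G$ for all $G\in X_c$.\\
$(iii)$ For each $r>0$ one has $\|G\|_n\le C(r)\int_{(r,\infty)}d\mu\,|G|w$
for all $G\in X_1$. No nonzero element of any $X_R$ vanishes on $\supp\mu$.
\end{lemma}
\begin{proof}
For $k\ge0$, let $p(k)$ be the least $k'\ge\max(k,1)$ with $k'^2\in S$. The
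function $p$ is nondecreasing, and $p(k)-k\to0$ as $k\to\infty$ by
admissibility. For large $k$, Cauchy's estimate gives
$|G^\flat(p(k))-G^\flat(k)|\le4\eta^{-1}(p(k)-k)G^*(k)$. By \eqref{3.6} there
are numbers $K_m\ge1$, $m\in\bbN$, such that
\begin{equation}\label{3.11}
\int_{K_m}^\infty dk\,|G^\flat(p(k))-G^\flat(k)|\,w_L(k^2)\le\tfrac14\|G\|_L,
\quad G\in X_m,\ 1\le L\le\infty.
\end{equation}
Let $p_m(k)=k$ for $k<K_m$ and $p_m(k)=p(k)$ otherwise. Taking $L=\infty$, one
gets $\|G^\flat-G^\flat\circ p_m\|\le\frac13\|G^\flat\circ p_m\|$ in
$L^1(0,\infty)$. Apply the Hahn--Banach theorem to the functional
$G^\flat\circ p_m\mapsto\int_0^\infty dk\,(G^\flat-G^\flat\circ p_m)$. This
yields a function $s_m$ with $2/3\le s_m\le4/3$ and
\begin{equation}\label{3.12}
\int_0^\infty dk\,G^\flat(k)=\int_0^\infty dk\,s_m(k)G^\flat(p_m(k)),
\quad G\in X_m.
\end{equation}

Fix an even, nonnegative Schwartz function of integral $1$ whose Fourier
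transform is supported in $[-1,1]$. Let $\chi_m$ be its convolution with the
characteristic function of $\{k_m\le|k|<k_{m+1}\}$. Here $0=k_1<k_2<\cdots$
tend to infinity so fast that
\begin{equation}\label{3.13}
K_m(1+p(K_m))^6\max_{[0,p(K_m)]}\chi_m\le2^{-m},\quad m\ge2.
\end{equation}
Then $\chi_m\ge0$ and $\sum_m\chi_m=1$ on $\bbR$. Each $\chi_m$ is even and
entire, and $e^{ik}\chi_m\in H^\infty$. Thus $\chi_m(z^{1/2})G(z)$ lies in
$X_m$ if $G\in X_R$ and $m\ge R+1$. Put
\[
s(k)=\sum_m\chi_m(p(k))s_m(k)\in[2/3,4/3],
\]
and let $\sigma$ be the image of $s(k)\,dk$ under $p$. For a measure $\sigma$
on $[0,\infty)$, let $\sigma^\sharp$ denote the image of
$2k^2\pi^{-1}|J(k)|^{-2}d\sigma(k)$ under $k\mapsto k^2$, so that
$\int d\sigma^\sharp\,G=\int d\sigma\,G^\flat$. We define $\mu=\sigma^\sharp$.

$(i)$ Let $G\in X_R$. Then $G\in L^1(\bbR;d\mu)$ by \eqref{3.6}, and
\[
\int d\mu\,G-\int d\rho_0\,G=\sum_m\int_0^\infty dk\,
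\big[s_m(k)(\chi_mG^\flat)(p(k))-(\chi_mG^\flat)(k)\big].
\]
By \eqref{3.12}, each term with $m\ge R+1$ equals
\[
\int_0^{K_m}dk\,s_m(k)\big[(\chi_mG^\flat)(p(k))-(\chi_mG^\flat)(k)\big].
\]
Use \eqref{3.13} for these terms, and the rapid decay of $\chi_m$ for the
finitely many others. The sum then takes the form $\int d\sigma_R\,G^\flat$,
where $\sigma_R$ is independent of $G$ and
$\int d|\sigma_R|\,(1+k)^6<\infty$. This is \eqref{3.9} with
$\beta_R=\sigma_R^\sharp$. Estimate \eqref{3.10} follows from Lemma
\ref{l3.3}\,$(iv)$, for any choice of $n$.

$(ii)$ Since $p(k)-k$ is bounded, $w_L(k^2)\le Cw_L(p(k)^2)$ uniformly in $k$
and $L$. Hence \eqref{3.11} implies, for $r\ge K_1^2$,
\begin{equation}\label{3.14}
\|G\|_L\le C_1(r)\max_{[0,r]}|G|+C_2\int_{(r,\infty)}d\mu\,|G|w_L,
\quad G\in X_1,
\end{equation}
with constants independent of $L$. By Lemma \ref{l3.5}, it follows that
$\|G\|_n\le2C_2\int d\mu\,|G|w_n$ on $X_{1/n}$ for large $n$. Moreover,
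$|G^\flat(k)|\le C(1+k)^6\|G\|_n$ on $X_1$ by \eqref{3.6}. Lemma \ref{l3.5}
and the moment bound for $\sigma_1$ therefore show that the norm of the
functional $G\mapsto\int d\beta_1\,G$ on $(X_{1/n},\|\cdot\|_n)$ tends to $0$.
Fix $n$ so large that $|\int d\beta_1\,G|\le\frac14\int d\mu\,|G|w_n$ on
$X_{1/n}$. The Hahn--Banach theorem provides $h_0$.

$(iii)$ For every $\ve>0$, the interval $[k,k+\ve]$ has positive
$\sigma$-measure once $k$ is large. By Jensen's formula, a function $G$ with
$G(k^2)$ of exponential type that vanishes on $\supp\mu\cap(r,\infty)$ is
therefore zero. In view of \eqref{3.7}, this proves the last assertion.

For the inequality we may assume $r\ge K_1^2$. If it failed, there would be
$G_j\in X_1$ with $\|G_j\|_n=1$ and $\int_{(r,\infty)}d\mu\,|G_j|w\to0$. By
\eqref{3.7}, a subsequence converges locally uniformly to a function of the
kind just considered, that is, to $0$. This contradicts \eqref{3.14}.
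\end{proof}

Our last lemma is a version of the Gelfand--Levitan construction \cite{GL51}
relative to the singular potential $V_0$. Let $\cD_R$ be the real Hilbert
space of restrictions to $(0,R)$ of real elements of $\dom(H_0)$, with norm
$(\|u\|^2+\|\tau_0u\|^2)^{1/2}$ computed in $L^2(0,R)$. We regard elements of
the Hilbert tensor product $\cD_R\otimes\cD_R$ as kernels on $(0,R)^2$. Put
\[
\Gamma(\la)=e^{\la^2}\big(\|\phi_0(\la,\cdot)\|^2_{L^2(0,c)}
+\phi_0(\la,c)^2+\phi_0'(\la,c)^2\big).
\]

\begin{lemma}\label{l3.7}
Let $\nu$ be a Borel measure with $\int_{(-\infty,0)}d\nu\,\Gamma<\infty$.
Suppose that for each $R>c$ there is a symmetric $F\in\cD_R\otimes\cD_R$,
vanishing on $(0,c)^2$, such that $(\tau_0\otimes I)F=(I\otimes\tau_0)F$ and
\begin{equation}\label{3.15}
\int d\nu\,\hatt f^{\,2}=\|f\|^2+\iint dx\,dy\,F(x,y)f(x)f(y)>0
\end{equation}
for all real $f\in L^2(0,R)\backslash\{0\}$. Then $\nu$ is the spectral
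measure of a pair $(V,\phi)$, where $V$ satisfies Hypothesis \ref{h3.1}, and
$V=V_0$, $\phi=\phi_0$ on $(0,c)$.
\end{lemma}
\begin{proof}
By \eqref{3.15}, the kernels for different $R$ are restrictions of one
another. Fix $R$ and write $F_x=F(x,\cdot)$. Since $u''=V_0u-\tau_0u$, the
functional $u\mapsto u(x)$ is a $C^1$ function of $x\in(0,R]$ with values in
$\cD_R^*$. So $x\mapsto F_x$ is $C^1$ with values in $\cD_R$. Its derivative
$F_x'$ is locally absolutely continuous with values in $L^2(0,R)$, and
\begin{equation}\label{3.16}
F_x''=V_0(x)F_x-\tau_0F_x.
\end{equation}

Let $\mathsf F\colon L^2(0,R)\to\cD_R$ be the operator with kernel $F$, and
let $P_x$ be multiplication by the characteristic function of $(0,x)$. By
\eqref{3.15} and the Fredholm alternative, $I+\mathsf FP_x$ is invertible on
$L^2(0,R)$ and on $\cD_R$, with uniformly bounded inverses. Define
\[
u^x=(I+\mathsf FP_x)^{-1}u,\qquad
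\langle u,v\rangle_x=\int_0^xdt\,u(t)v^x(t).
\]
The form $\langle\cdot,\cdot\rangle_x$ is symmetric and bounded on $L^2(0,R)$.
For $u\in\cD_R$ put
\begin{align*}
(Tu)(x)&=u^x(x)=u(x)-\langle F_x,u\rangle_x,\\
(T_1u)(x)&=(u^x)'(x)=u'(x)-\langle F_x',u\rangle_x.
\end{align*}
As an operator on $\cD_R$, $\mathsf FP_x$ is $C^1$ in $x$, with derivative
$v\mapsto v(x)F_x$. Hence the form is $C^1$ in $x$ on $\cD_R\times\cD_R$, and
\begin{equation}\label{3.17}
\partial_x\langle u,v\rangle_x=(Tu)(x)\,(Tv)(x).
\end{equation}
Furthermore,
\begin{equation}\label{3.18}
\langle\tau_0v,u\rangle_x-\langle v,\tau_0u\rangle_x
=(Tv\;T_1u-T_1v\;Tu)(x).
\end{equation}
To see this, write the left-hand side as
$\int_0^xdt\,(u^x\tau_0v-v^x\tau_0u)$ and insert $u=u^x+\mathsf FP_xu^x$ and
the same for $v$. The terms containing $F$ cancel, because
$(\tau_0\otimes I)F$ is symmetric. What remains is the Lagrange identity for
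$v^x$ and $u^x$, whose Wronskian vanishes at $0$.

Let $\kappa(x)=(TF_x)(x)$ and $\kappa_1(x)=(TF_x')(x)=(T_1F_x)(x)$. For
$\la\in\bbR$ put $\phi=T\phi_0(\la,\cdot)$ and $\phi_1=T_1\phi_0(\la,\cdot)$.
Differentiating by means of \eqref{3.17} gives
\[
\kappa'=2\kappa_1-\kappa^2,\qquad\phi'=\phi_1-\kappa\phi.
\]
Using also \eqref{3.16}, and then \eqref{3.18} with $v=F_x$, one obtains
\[
\phi_1'=V_0\phi-\la\phi_0+\langle\tau_0F_x,\phi_0\rangle_x-\kappa_1\phi
=(V_0-\la)\phi+\kappa\phi_1-2\kappa_1\phi.
\]
These three equations combine to $-\phi''+V\phi=\la\phi$, where
$V=V_0-2\kappa'$. The function $\kappa'$ is continuous, and neither $\kappa$
nor $\phi$ depends on $R$. For $x<c$ one has $\kappa(x)=0$ and $(Tu)(x)=u(x)$.
So $V=V_0$ on $(0,c)$, and $\phi$ is the restriction to real $\la$ of the
entire solution that continues $\phi_0$ from $(0,c)$.

The operator $T-I$ is Hilbert--Schmidt on $L^2(0,R)$, since
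$|\langle F_x,u\rangle_x|\le C\|F_x\|\,\|u\|$. Integrating \eqref{3.17} gives
$T^*T=(I+\mathsf F)^{-1}$. Thus $T$ is invertible and $T(I+\mathsf F)T^*=I$.
Put $(Uf)(\la)=\int dx\,\phi(\la,x)f(x)=\hatt{T^*f}(\la)$. Then \eqref{3.15}
yields
\begin{equation}\label{3.19}
\int d\nu\,|Uf|^2=\|f\|^2\quad\text{for all $f$ of bounded support.}
\end{equation}

Suppose that $\tau=-d^2/dx^2+V$ were in the limit circle case at $\infty$.
Variation of constants with respect to two square integrable solutions at
energy $0$, together with Gronwall's inequality, gives
$\|\phi(\la,\cdot)\|^2_{L^2(0,\infty)}\le Ce^{C|\la|-\la^2}\Gamma(\la)$. For
compactly supported $f$ in the domain of $\tau$, \eqref{3.19} then implies
\[
(f,\tau f)=\int d\nu\,\la|Uf|^2\ge-\|f\|^2\int_{(-\infty,0)}d\nu\,
|\la|\,\|\phi(\la,\cdot)\|^2\ge-C\|f\|^2.
\]
This contradicts Theorem \ref{tA.2}. Hence $V$ satisfies Hypothesis
\ref{h3.1}.

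The elements of $\dom(H)$ of bounded support now form a core for $H$, and on
them $UHf=\la Uf$. So the isometry $U$ satisfies $U(H-z)^{-1}=(\la-z)^{-1}U$.
Therefore $d(f,E_Hf)=|Uf|^2d\nu$, and $\nu$ is the spectral measure.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{t3.8}
$(i)$ Under Hypothesis \ref{h3.1}, every spectral measure has admissible
support.\\
$(ii)$ Let $V_0$ be nontrapping, and let $\rho$ be any Borel measure with
admissible support. Then there are $c>0$, a potential $V$ satisfying
Hypothesis \ref{h3.1} with $V=V_0$ on $(0,c)$, and an entire Weyl solution
$\wti\phi$, such that $\rho$ is the spectral measure of $(V,\wti\phi)$. The
number $c$ depends only on $V_0$ and $\supp\rho$.\\
$(iii)$ If $V_0$ satisfies Hypothesis \ref{h3.1} but is not nontrapping, then
the conclusion of $(ii)$ fails for some $\rho$ with admissible support.

In particular, the spectral measures of the strongly singular potentials of
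\cite[Hypothesis 3.1]{GZ06} are exactly the Borel measures satisfying
\eqref{1.2}.
\end{theorem}
\begin{proof}
$(i)$ This is the standard quasimode argument. Fix $l>0$ and
$0\neq\chi\in C_0^\infty((0,1))$. Let $u$ solve $\tau u=k^2u$ with $u(1)=1$,
$u'(1)=ik$. As $k\to\infty$, $|u|$ and $|u'|/k$ tend to $1$ uniformly on
$[1,1+l]$. The trial function $\chi((x-1)/l)u(x)$ gives
\[
\limsup_{k\to\infty}k^{-1}\dist(k^2,\sigma(H))\le2\|\chi'\|/(l\|\chi\|).
\]
Now let $l\to\infty$ and recall that $\sigma(H)=\supp\wti\rho$.

$(ii)$ Normalize $V_0$ as above and apply Lemma \ref{l3.6} to $S=\supp\rho$.
We turn $\mu_0=(1-h_0)\mu$ into a measure $e^g\rho$ by an induction modeled on
Carleman's approximation theorem \cite{Ca27}. At each step the error made on
$X_c$ is compensated at higher energies.

Choose $0<r_1<r_2<\cdots\to\infty$ with $\mu(\{r_j\})=0$. Put
$I_0=\emptyset$, $I_j=[-r_j,r_j]$, and $\Delta_j=I_j\backslash I_{j-1}$. We
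shall construct real polynomials $g_j$, and real Borel functions $h_j$
vanishing on $I_j$ with $|h_j|\le2^{-j-2}w$. They define the positive measures
\[
\mu_j=e^{g_j}\rho\big|_{I_j}+(1-h_0-\cdots-h_j)\mu\big|_{\bbR\backslash I_j}
\]
and the signed measures $\nu_j=(e^{g_j}\rho-\mu_{j-1})|_{I_j}$, so that
$\mu_j=\mu_{j-1}+\nu_j-h_j\mu$. We require
\begin{align}
&|g_j(z)-g_{j-1}(z)|\le2^{-j}\quad\text{for }|z|\le r_{j-1},\ j\ge2,
\label{3.20}\\
&\int_{\Delta_j\cap(-\infty,0)}d\rho\,e^{g_j}\Gamma\le2^{-j},\label{3.21}\\
&\Big\|\int d\nu_j(\la)\,\phi_0(\la,\cdot)\otimes\phi_0(\la,\cdot)
\Big\|_{\cD_j\otimes\cD_j}\le2^{-j},\label{3.22}\\
&\int d\nu_j\,G=\int d\mu\,h_jG,\quad G\in X_c.\label{3.23}
\end{align}

Suppose that $\mu_{j-1}$ has been constructed. Its restriction to $\Delta_j$
is a finite positive measure carried by the points of $S$ in the interior of
$\Delta_j$. A point mass at such a point is a weak limit of measures
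$\varphi\rho$, with $\varphi\ge0$ continuous and supported in that interior.
Hence $\mu_{j-1}|_{\Delta_j}$ is also such a limit. Add to $\varphi$ a
positive continuous function of small norm in $L^1(\Delta_j;d\rho)$. This
exhibits $\mu_{j-1}|_{\Delta_j}$ as a weak limit of measures
$e^\gamma\rho|_{\Delta_j}$, where $\gamma$ is real and continuous on
$\ol{\Delta_j}$ and, for $j\ge2$, agrees with $g_{j-1}$ at $\pm r_{j-1}$.

Extend $\gamma$ by $g_{j-1}$ to the disk $|z|\le r_{j-1}$ (for $j=1$ there is
no disk). By Theorem \ref{tA.1}\,$(iii)$, it is a uniform limit of polynomials
on the union of this disk and $I_j$, and by symmetrization these may be taken
real. We thus obtain a sequence of candidates for $g_j$ along which
$g_j\to g_{j-1}$ uniformly on the disk,
$e^{g_j}\rho|_{\Delta_j}\to\mu_{j-1}|_{\Delta_j}$ weakly, and $\nu_j\to0$ in
the weak$^*$ topology of $C(I_j)^*$.

A sufficiently late candidate satisfies \eqref{3.20}. It satisfies
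\eqref{3.21} because $\mu$ is carried by $[1,\infty)$, and \eqref{3.22}
because the integrand is continuous. By Lemma \ref{l3.6}\,$(iii)$ and
\eqref{3.7}, the set of $G\in X_c$ with $\int_{(r_j,\infty)}d\mu\,|G|w\le1$ is
relatively compact in $C(I_j)$. So a sufficiently late candidate also
satisfies
\[
\Big|\int d\nu_j\,G\Big|\le2^{-j-2}\int_{(r_j,\infty)}d\mu\,|G|w,
\quad G\in X_c.
\]
The Hahn--Banach theorem now provides $h_j$ with \eqref{3.23}. This completes
the induction.

By \eqref{3.20}, the $g_j$ converge to a real entire function $g$, and
$|g-g_j|\le2^{-j}$ on $I_j$. Put $\nu=e^g\rho$ and $h=\sum_{j\ge0}h_j$. By
\eqref{3.21}, $\int_{(-\infty,0)}d\nu\,\Gamma<\infty$. Let $f\in L^2(0,R)$ be
real and $G=\hatt f^{\,2}$. Then $G\in X_R\subset L^1(\bbR;d\mu)$ and $G\ge0$
on $\bbR$. Consequently
\begin{equation}\label{3.24}
\int d\nu\,G=\lim_{j\to\infty}\int d\mu_j\,G
=\|f\|^2+\int(d\beta_R-h\,d\mu)\,G+\sum_{j\ge1}\int d\nu_j\,G,
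\end{equation}
where we used \eqref{3.9}. This is the identity in \eqref{3.15}, with
\[
F=\int(d\beta_R-h\,d\mu)\,\phi_0\otimes\phi_0
+\sum_{j\ge1}\int d\nu_j\,\phi_0\otimes\phi_0.
\]
The right-hand side converges in $\cD_R\otimes\cD_R$ by \eqref{3.10} and
\eqref{3.22}. Hence $F$ is symmetric and
$(\tau_0\otimes I)F=(I\otimes\tau_0)F$. If $f\neq0$, then \eqref{3.24} is
positive by Lemma \ref{l3.6}\,$(iii)$. If $f\in L^2(0,c)$, then
$\int d\mu_j\,G=\|f\|^2$ for every $j$, by Lemma \ref{l3.6}\,$(ii)$ and
\eqref{3.23}. So $F=0$ on $(0,c)^2$.

By Lemma \ref{l3.7}, $\nu$ is the spectral measure of a pair $(V,\phi)$ with
$V=V_0$ on $(0,c)$. Then $\wti\phi=e^{g/2}\phi$ has spectral measure $\rho$.

$(iii)$ If $H_-$ is not bounded from below, then neither is any operator whose
potential equals $V_0$ near $0$. In this case Lebesgue measure on $[0,\infty)$
does not occur. If \eqref{3.1} fails for all $c_1$ and $\delta$, there are
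$\la_n\ge4\la_{n-1}\ge100$ and unit vectors $f_n\in\dom(H)$, vanishing on
$[1/n,\infty)$, with $\|(\tau-\la_n)f_n\|<\la_n^{1/2}/n$. Every operator whose
potential equals $V_0$ near $0$ then has spectrum in
$\{|\la-\la_n|<\la_n^{1/2}/n\}$ for all large $n$. The complement of the union
of these intervals is admissible, and Lebesgue measure on it does not occur.

For the final assertion, note that the proof of $(i)$ concerns only
$\sigma(H)$, and apply $(ii)$ to $V_0(x)=2x^{-2}$ (cf.\ Example \ref{e4.1}).
\end{proof}

\begin{corollary}\label{c3.9}
$(i)$ Let $m$ be either the coefficient $\wti m$ of a real entire system
$\wti\theta,\wti\phi$ for any potential satisfying Hypothesis \ref{h3.1}, or
a Herglotz function whose measure has admissible support. Then for every
nontrapping $V_0$, $m$ is the coefficient of a real entire system for some
potential equal to $V_0$ near $0$.\\
$(ii)$ A self-adjoint operator is unitarily equivalent to a Dirichlet
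Schr\"odinger operator on $(0,\infty)$, regular at $0$ and in the limit point
case at $\infty$, if and only if its spectrum is simple and admissible.
\end{corollary}
\begin{proof}
$(i)$ Theorem \ref{t3.8} gives a potential equal to $V_0$ near $0$ and a real
entire system $\theta_1,\phi_1$ whose coefficient $m_1$ has the same measure
as $m$. By \eqref{2.6}, $m_1-m$ is real entire. Replace $\theta_1$ by
$\theta_1+(m_1-m)\phi_1$.

$(ii)$ An operator with simple spectrum is unitarily equivalent to
multiplication by $\la$ in some $L^2(\bbR;d\rho)$. Apply Theorem \ref{t3.8}
with $V_0=0$ (cf.\ Example \ref{e4.1}).
\end{proof}

\begin{remark}
$(i)$ By Corollary \ref{c3.9}\,$(i)$, there is no potential on $(0,\infty)$
satisfying Hypothesis \ref{h3.1} for which the uniqueness theorems of
\cite{Ec14} and \cite{KST12} remain true without their conditions on the
solutions.\\
$(ii)$ By Corollary \ref{c3.9}\,$(ii)$, a strictly increasing sequence
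$\la_n\to\infty$ is the spectrum of a regular half-line Schr\"odinger operator
if and only if $\la_{n+1}^{1/2}-\la_n^{1/2}\to0$.\\
$(iii)$ The number $c$ must depend on $\supp\rho$, since $\inf\sigma(H)$
cannot exceed the lowest Dirichlet eigenvalue on $(0,c)$.\\
$(iv)$ For a fixed singularity that is not nontrapping, Theorem \ref{t3.8}
shows that some admissible supports are excluded. We do not determine which.
\end{remark}

\section{Some Illustrative Examples}\label{s4}

We first show that the familiar strong singularities are nontrapping.

\begin{example}\label{e4.1}
Suppose that $\tau$ is in the limit point case at $0$ and $\infty$, and that
for some $c_1>0$ and $\ve\in(0,2]$,
\[
V\in C^1((0,c_1]),\qquad -xV'(x)\ge\ve V(x)\ge0,\quad x\in(0,c_1].
\]
Then $V$ is nontrapping. This covers $[\gamma^2-(1/4)]x^{-2}$ for
$\gamma\ge1$, $x^{-p}$ for $p>2$, and $e^{1/x}$. The potential $V=0$ with a
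Dirichlet condition at $0$ is also nontrapping.
\end{example}

Since $V\ge0$ on a bounded interval, $H_-$ is bounded from below and has
discrete spectrum. By the limit point assumption, it suffices to verify
\eqref{3.1} for real $f$ with compact support in $(0,c_1)$. Put
$u=(\tau-\la)f$ and $Q=\int dx\,(f'^2+Vf^2)$, and note that
$\|f\|\le c_1Q^{1/2}$. The virial identity gives
\[
\ve Q\le\int dx\,(2f'^2-xV'f^2)=\int dx\,u\,(2xf'+f)\le3c_1\|u\|Q^{1/2}.
\]
Hence $\la\|f\|^2=Q-(u,f)\le C\|u\|^2$, which is \eqref{3.1}. For $V=0$ the
same computation applies directly to all $f$ in \eqref{3.1}, since the
boundary terms vanish.

Monotonicity alone is not sufficient.

\begin{example}
Let $V=2^{5n}$ on $(2^{-n-1},2^{-n}]$, $n\ge0$, and $V=0$ on $(1,\infty)$.
Then $V$ is nonincreasing, comparable to $x^{-5}$ near $0$, and satisfies
Hypothesis \ref{h3.1}, but it is not nontrapping.
\end{example}

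Indeed, take $0\neq f\in C_0^\infty((1/2,1))$, $f_n(x)=f(2^nx)$, and
$\la_n=2^{5n}$. Then $\|(\tau-\la_n)f_n\|/\|f_n\|=C2^{2n}=o(\la_n^{1/2})$.

Finally, we use Theorem \ref{t3.8} to illustrate Section \ref{s2}.

\begin{example}\label{e4.3}
Let $(a,b)=\bbR$.\\
$(i)$ There are potentials with $\sess(H_-)=\bbR$ for which the expansion in
Theorem \ref{t2.5} is complete.\\
$(ii)$ There is a potential with $\sess(H_-)\cap\sess(H_+)=\{0\}$ that has a
scalar expansion with $[\phi]$ locally Lipschitz and nowhere zero.
\end{example}

For $(i)$, let $H_-$ be the reflection of a half-line operator with purely
singular spectrum equal to $\bbR$, which exists by Corollary
\ref{c3.9}\,$(ii)$. Choose $V$ arbitrarily on the right, and apply Theorem
\ref{t2.5}\,$(ii)$ and $(iii)$.

For $(ii)$, apply Theorem \ref{t3.8} with $V_0=0$ to the two measures
$\la^2d\la|_{\pm[0,1]}+\sum_{n\ge2}\delta_n$. This gives regular half-line
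potentials $V_\pm$ whose classical spectral measures differ from these by
positive continuous factors. Since $\la^{-2}$ is integrable near $0$ against
both measures, the $m$-function of $V_\pm$ is $C^1$ on $\mp[0,1]$, and its
value at $0$ is its nontangential limit there. Let $V(x)=V_-(-x)$ for $x<0$,
$V(x)=V_+(x-1)$ for $x>1$, and $V=t$ on $[0,1]$. As $t\to-\infty$, the
increment over $[0,1]$ of the Pr\"ufer angle at energy $0$ tends continuously
to infinity. So $t$ can be chosen such that $\ell_-(0)=\ell_+(0)$. Let
$[\phi]$ be a continuous real unit vector spanning $\ell_-$ for $\la\ge0$ and
$\ell_+$ for $\la\le0$. It is locally Lipschitz, and $(\phi,\omega)$ is a
scalar expansion by Lemmas \ref{l2.3} and \ref{l2.4}.

\appendix
\section{Some Classical Theorems}\label{sA}

Besides elementary properties of Herglotz functions (cf.\
\cite[Appendix A]{GZ06}) and of Hardy spaces (cf.\ \cite{Ko98}), we have used
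the following results.

\begin{theorem}\label{tA.1}
$(i)$ {\rm(Poltoratski \cite{Po94}.)} Let $\omega$ be a finite Borel measure
on $\bbR$ with singular part $\omega_{\rm s}$, and let
$f\in L^1(\bbR;d\omega)$. Then for $\omega_{\rm s}$-a.e.\ $\la$, as $z\to\la$
nontangentially,
\[
\Big|\int\frac{d\omega(t)}{t-z}\Big|\to\infty,\qquad
\int\frac{d\omega(t)\,f(t)}{t-z}\Big/\int\frac{d\omega(t)}{t-z}\to f(\la).
\]
$(ii)$ {\rm(Luzin--Privalov; \cite[Ch.\ III]{Ko98}.)} A function analytic in
$\bbC_+$ with nontangential limit $0$ on a set of positive Lebesgue measure
vanishes identically.\\
$(iii)$ {\rm(Mergelyan; \cite[Theorem 20.5]{Ru87}.)} Let $K\subset\bbC$ be
compact with connected complement. Every function continuous on $K$ and
analytic in its interior is a uniform limit of polynomials on $K$.\\
$(iv)$ {\rm(\cite[Theorem 4.4.4]{Ho90}.)} Let $\varphi$ be subharmonic in
$\bbC$, with $e^{-\varphi}$ integrable near some point $z_0$. Then there is an
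entire $\Phi$ with $\Phi(z_0)=1$ such that
$|\Phi|^2e^{-\varphi}(1+|z|^2)^{-3}$ is integrable over $\bbC$.
\end{theorem}

\begin{theorem}[Hartman \cite{Ha48}, Rellich \cite{Re51}]\label{tA.2}
Let $V\in L^1_{\rm loc}([c,\infty);dx)$ be real-valued. If the minimal
operator of $-d^2/dx^2+V$ on $(c,\infty)$ is bounded from below, then the
limit point case holds at $\infty$.
\end{theorem}

\end{document}
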